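\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{main}{MAIN THEOREM}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{proposition}[theorem]{PROPOSITION}
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{corollary}[theorem]{COROLLARY}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cov}{\mathbf{cov}}
\newcommand{\add}{\mathbf{add}}
\newcommand{\non}{\mathbf{non}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\re}{{\upharpoonright}}
\begin{document}

\begin{center}
{\large\bf THE HIGHER COVERING NUMBER FOR CATEGORY\\[3pt]
CAN HAVE COUNTABLE COFINALITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
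\end{center}

\bigskip
{\bf Abstract.} Suppose that $\kappa=2^{<\kappa}$ is regular, uncountable and not strongly inaccessible. We show that $\cov(\M_\kappa)$, the least number of nowhere dense sets covering ${}^\kappa2$, can be forced to be any cardinal above $2^\kappa$, whatever its cofinality. It follows that (a) CH is consistent with $\cov(\M_{\omega_1})=\aleph_\omega$, (b) Miller's theorem on the cofinality of the covering number extends to a cardinal $\kappa=2^{<\kappa}$ only in the strongly inaccessible case, and (c) it is consistent that $\beta\omega\setminus\omega$ is covered by $\aleph_\omega$ nowhere dense sets, but not by fewer.%
{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 03E17, 03E35, 54A35. Key words: covering number for category, generalized Cantor space, singular cardinal, Nov\'ak number.}}

\section{Introduction}

For a regular cardinal $\kappa$, let $\M_\kappa$ be the ideal of those subsets of ${}^\kappa2$ that are unions of $\kappa$ nowhere dense sets in the bounded topology. (It is denoted by $\M_{\kappa,\kappa}$ in [MS].) Its covering number is the threshold for several partition relations on $P_\kappa(\lambda)$. For example, Matet and Shelah [MS, Corollary 13.2] proved for $\omega<\kappa<\lambda$ that $I_{\kappa,\lambda}^+\stackrel{\kappa}{\longrightarrow}(I_{\kappa,\lambda}^+)^2$ holds exactly when $\kappa$ is weakly compact and $\lambda^{<\kappa}<\cov(\M_\kappa)$. Which cardinals can $\cov(\M_\kappa)$ be?

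Miller [Mil] proved that $\cov(\M_\omega)$ has uncountable cofinality. For uncountable $\kappa$, Landver [L] showed that $\cov(\M_\kappa)=\kappa^+$ if $2^{<\kappa}>\kappa$, and that $\cf(\cov(\M_\kappa))>\kappa$ if $\kappa$ is strongly inaccessible. Over a model of GCH, Cohen forcing realizes every value of cofinality greater than $\kappa$. There remain the cardinals $\kappa=2^{<\kappa}$ that are not strongly inaccessible, the first being $\omega_1$ under CH. Whether $\cf(\cov(\M_\kappa))\leq\kappa$ is consistent is recorded as an open problem in [MS, Section 3].

Adding $\aleph_\omega$ Cohen subsets of $\omega_1$ does not solve the problem, since it pushes $\cov(\M_{\omega_1})$ above $\aleph_\omega$ ([MS, Proposition 3.2]). Covering numbers of countable cofinality have been obtained for other ideals: by Miller [Mil] for the nowhere dense subsets of the Tychonoff cube $2^{\omega_1}$, and by Shelah [S1] for the null ideal. We prove that in all the remaining cases there is no restriction on the cofinality of $\cov(\M_\kappa)$, even when the additivity of the ideal is large.

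\begin{main}
Let $\kappa=2^{<\kappa}$ be a regular uncountable cardinal that is not strongly inaccessible. Let $\mu,\theta,\lambda$ be cardinals such that $\mu$ and $\lambda$ are regular and
$$\kappa<\mu\leq\mu^\kappa<\theta<\lambda=\lambda^{<\mu}.$$
Then some $\kappa$-closed, $\kappa^+$-cc forcing notion forces
$$\add(\M_\kappa)=\non(\M_\kappa)=\mu,\qquad \cov(\M_\kappa)=\theta,\qquad 2^\kappa=\lambda.$$
\end{main}

Nothing is assumed about $\cf(\theta)$, and $\mu=\kappa^+$, $\lambda=(\theta^\kappa)^+$ will do for any $\theta>2^\kappa$. Together with Landver's results, this determines the values that can be forced over a model of GCH. It also shows that the Nov\'ak number of $\beta\omega\setminus\omega$, studied by Balcar, Pelant and Simon [BPS], can be any cardinal above the continuum.

The construction starts with $\lambda$ Cohen subsets $c_\alpha$ of $\kappa$, each labelled with an ordinal below $\theta$. Then, $\mu$ times, we divide the current ${}^\kappa2$ into $\theta$ classes and make each class meagre. This gives $\cov(\M_\kappa)\leq\theta$. The classes are chosen so that, for a small submodel $W$ and a typical $\alpha$, all new elements of ${}^\kappa2$ in $W[c_\alpha]$ receive the label of $c_\alpha$. We then prove that $c_\alpha$ remains Cohen over $W$ as long as $W$ does not know this label.

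Following many Cohen reals by a short iteration is a standard device, and our iterands are variants of the usual forcing that makes the old reals meagre. The preservation argument uses a tree of conditions with fewer than $\kappa$ nodes and $\kappa$ branches, an idea that goes back to Silver's proof [Si] that closed forcing adds no branches to thin trees.

Section 1 collects notation and known facts. The forcing is defined in Section 2, where everything except the inequality $\cov(\M_\kappa)\geq\theta$ is verified. Section 3 contains the preservation theorem, and Section 4 completes the proof of the Main Theorem. Section 5 determines the possible values of $\cov(\M_\kappa)$, and Section 6 gives the application to $\beta\omega\setminus\omega$.

{\bf From now on $\kappa$ is a regular uncountable cardinal, and ``inaccessible'' means ``strongly inaccessible''.}

\section{Category}

We begin by fixing notation and recalling the facts that will be used.

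Put $T={}^{<\kappa}2$. Members of ${}^\kappa2$ are called {\it $\kappa$-reals}. The sets $\{z\in{}^\kappa2:s\subseteq z\}$, for $s\in T$, form a base for the bounded topology. A {\it tree} is a subset of $T$ closed under initial segments. A tree $x$ is {\it nowhere dense} if every member of $T$ has an extension outside $x$. We let $[x]$ be the set of $\kappa$-reals all of whose proper initial segments lie in $x$. A set of $\kappa$-reals is nowhere dense if and only if it is included in $[x]$ for some nowhere dense tree $x$.

{\bf We identify a $\kappa$-real $z$ with the nowhere dense tree $\{z\re\beta:\beta<\kappa\}$.} Thus for $t\in T$, ``$t\in z$'' means that $t$ is an initial segment of $z$. The constant function with value $0$ is denoted by $\bar0$.

The cardinals $\add(\M_\kappa)$, $\non(\M_\kappa)$, $\cov(\M_\kappa)$ and $\mathfrak d_\kappa$ have their usual meanings. As in [MS], $\mathfrak U_\kappa$ is the least size of a family $\mathcal F\subseteq{}^\kappa\kappa$ such that each member of ${}^\kappa\kappa$ differs everywhere from some member of $\mathcal F$.

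\begin{proposition}[{[L]; see [MS, 3.1, 4.1, 4.3 and 4.7]}]\label{known}\leavevmode
\begin{enumerate}
\item[(i)] $\kappa^+\leq\cov(\M_\kappa)\leq\mathfrak U_\kappa\leq\mathfrak d_\kappa\leq2^\kappa$, and $\cf(\mathfrak U_\kappa)>\kappa$.
\item[(ii)] If $2^{<\kappa}>\kappa$, then $\cov(\M_\kappa)=\kappa^+$.
\item[(iii)] If $\kappa$ is inaccessible, then $\cov(\M_\kappa)=\mathfrak U_\kappa$.
\end{enumerate}
\end{proposition}

$Fn(A,2,\kappa)$ is the set of partial functions from $A$ to $2$ of size $<\kappa$, ordered by reverse inclusion. A forcing notion is {\it $\kappa$-closed} if decreasing sequences of length $<\kappa$ have lower bounds. All our forcing notions are $\kappa$-closed, so $T$ is the same in all models considered. A $\kappa$-real is {\it Cohen} over such a model $W$ if it is generic over $W$ for $(T,\supseteq)$. It then avoids $[x]$ for every nowhere dense tree $x\in W$.

\begin{definition}
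Assume $2^{<\kappa}=\kappa$. Using a fixed bijection between $\kappa$ and $T\times T$, regard each $\kappa$-real $y$ as a code for a set $\varphi_y\subseteq T\times T$. For $\kappa$-reals $y$ and $z$ put
$$y*z=\bigcup\{t:(s,t)\in\varphi_y\text{ for some }s\in z\}$$
if this union is a $\kappa$-real, and $y*z=\bar0$ otherwise.
\end{definition}

\begin{lemma}\label{star}
If $z$ is Cohen over $W$, then every $\kappa$-real in $W[z]$ has the form $y*z$ with $y\in W$.
\end{lemma}

\begin{proof}
Given a name $\dot x\in W$ for a $\kappa$-real, let $y$ code $\{(s,t):s\Vdash t\in\dot x\}$.
\end{proof}

We use the standard theory of complete suborders (see [K, Chapter VII]). Let $R$ be a suborder of $P$. A condition $r\in R$ is a {\it reduct} of $p\in P$ if every extension of $r$ in $R$ is compatible with $p$ in $P$. The suborder $R$ is {\it complete} if every member of $P$ has a reduct, and any two members of $R$ that are compatible in $P$ are compatible in $R$.

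Suppose that $R$ is complete and $H$ is $R$-generic. Let $P/H$ be the set of all $p\in P$ that are compatible with every member of $H$. It contains each $p$ that has a reduct in $H$. A filter $G$ that is $P/H$-generic over $V[H]$ is $P$-generic over $V$, and $G\cap R=H$. In particular, any $p\in P/H$ and $r\in H$ have a common extension in $P/H$.

A {\it nice name} is a name of the form $\bigcup_{t\in T}\{\check t\}\times A_t$, where each $A_t$ is an antichain.

\section{The forcing}

In this section we define the forcing and obtain the upper bound on $\cov(\M_\kappa)$.

{\bf In Sections 2--4, the cardinals $\kappa,\mu,\theta,\lambda$ are as in the Main Theorem, and $h:\lambda\to\theta$ is a fixed function all of whose fibres are stationary in $\lambda$.}

Put $I=\mu\times\lambda$, and $I_j=j\times\lambda$ for $j\leq\mu$. Members of $I$ are called {\it coordinates}, and the coordinate $(i,\xi)$ has {\it stage} $i$. By recursion on $j\leq\mu$ we define a forcing notion $P_j$ and, for each coordinate $u$ of stage $j$, a set $\X_u$ of nice $P_j$-names that are forced to be nowhere dense trees. The sets $\X_u$ will be specified after Lemmas \ref{basic} and \ref{generic}, which hold for any choice of them.

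\begin{definition}
A condition in $P_j$ is a pair $p=(w_p,a_p)$, where $w_p\in Fn(I_j\times T,2,\kappa)$ and $a_p$ is a set of fewer than $\kappa$ pairs $(u,\dot x)$ with $u\in I_j$ and $\dot x\in\X_u$.

The members of $a_p$ are the {\it promises} of $p$. The pairs $(u,t)$ with $w_p(u,t)=1$ are its {\it marks}. We let $\supp(p)$ be the set of coordinates occurring in $w_p$ or $a_p$, and $p\re i\in P_i$ the part of $p$ whose coordinates lie in $I_i$. Unions of conditions are taken componentwise.

We put $q\leq p$ if $w_p\subseteq w_q$, $a_p\subseteq a_q$, and the following holds:
\begin{enumerate}
\item[$(\dagger)$] if $(u,\dot x)\in a_p$, where $u$ has stage $i$, and $(u,t)$ is a mark of $q$ outside $\dom(w_p)$, then $q\re i\Vdash_{P_i}t\notin\dot x$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
Let $i\leq j\leq\mu$.
\begin{enumerate}
\item[(i)] $P_j$ is a partial order, and $q\leq p$ implies $q\re i\leq p\re i$.
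\item[(ii)] Adding to a condition fewer than $\kappa$ promises, or fewer than $\kappa$ new points with value $0$, produces an extension of it.
\item[(iii)] If $p\in P_j$, $q\in P_i$ and $q\leq p\re i$, then $p\cup q$ extends both $p$ and $q$. Hence $P_i$ is a complete suborder of $P_j$.
\item[(iv)] The union of a decreasing sequence of length $<\kappa$ in $P_j$ is a lower bound for it.
\item[(v)] $P_j$ is $\kappa^+$-cc.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) and (ii): Only transitivity needs comment. Suppose $r\leq q\leq p$, and consider an instance of $(\dagger)$ for $r$ and $p$. If $(u,t)\in\dom(w_q)$, use $q\leq p$ and $r\re i\leq q\re i$. Otherwise use $r\leq q$.

(iii): The marks of $p\cup q$ that are not marks of $p$ occur at stages below $i$, where $(\dagger)$ follows from $q\leq p\re i$. Those that are not marks of $q$ occur at stages where $q$ has no promises. So $p\re i$ is a reduct of $p$. By (i), compatibility in $P_j$ of members of $P_i$ implies compatibility in $P_i$.

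(iv): Argue by induction on $j$. A mark of the union is a mark of some term of the sequence. That term forces what $(\dagger)$ requires, and by the induction hypothesis so does the union.

(v): As $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma gives, among any $\kappa^+$ conditions, two conditions $p$ and $q$ such that $w_p$ and $w_q$ have the same restriction to $(\supp(p)\cap\supp(q))\times T$. Then $p\cup q$ extends both, $(\dagger)$ being vacuous.
\end{proof}

Let $G$ be $P_j$-generic, and write $G_i=G\cap P_i$. For $u\in I_j$ define $g_u:T\to2$ by $g_u(t)=w_p(u,t)$, where $p\in G$ and $(u,t)\in\dom(w_p)$. Fix in $V$ a bijection $\pi:\kappa\to T$, and put
$$c_u=g_u\circ\pi,\qquad M_u=\{z\in{}^\kappa2:|\{t\in z:g_u(t)=1\}|<\kappa\}.$$

\begin{lemma}\label{generic}
Let $u\in I_j$ have stage $i$. The following hold in $V[G]$.
\begin{enumerate}
\item[(i)] $M_u\in\M_\kappa$.
\item[(ii)] $[\dot x^G]\subseteq M_u$ for every $\dot x\in\X_u$.
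\item[(iii)] If $\X_u=\emptyset$, then $c_u$ is Cohen over $V[G_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Let $p\in P_j$ and $s\in T$. Lengthening $s$, we may assume that $(u,t)\notin\dom(w_p)$ for all $t\supseteq s$. Since $P_i$ is $\kappa$-closed, there are $q\leq p\re i$ in $P_i$ and $t\supseteq s$ such that $q\Vdash t\notin\dot x$ for every promise $(u,\dot x)$ of $p$. Adding the mark $(u,t)$ to $p\cup q$ gives an extension of $p$. So for each $\beta<\kappa$, the set of $\kappa$-reals having an initial segment $t$ of length $\geq\beta$ with $g_u(t)=1$ is dense and open. The intersection of these sets is disjoint from $M_u$.

(ii): By density, $(u,\dot x)\in a_p$ for some $p\in G$. If $t\in\dot x^G$ and $g_u(t)=1$, then $(u,t)\in\dom(w_p)$ by $(\dagger)$.

(iii): Given $p$ and a $P_i$-name for a dense subset of $Fn(T,2,\kappa)$, extend $p\re i$ to decide a member of this set that includes $w_p(u,\cdot)$. Then write that member at the coordinate $u$, which no promise prevents.
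\end{proof}

We now specify the sets $\X_u$. At stage $0$ they are all empty, and we write $c_\alpha$ for $c_{(0,\alpha)}$.

Let $0<i<\mu$. Inductively $|P_i|=\lambda$. Since $\lambda^\kappa=\lambda$, there are $\lambda$ nice $P_i$-names, and $P_i$ forces $2^\kappa=\lambda$. Fix a $P_i$-name for an enumeration $\langle z_\beta:\beta<\lambda\rangle$ of ${}^\kappa2$. In $V[G_i]$, let $A^i_\alpha$ be the closure of $\{z_\beta:\beta\leq\alpha\}\cup\{c_\beta:\beta\leq\alpha\}$ under the operation $*$. Note that $|A^i_\alpha|<\lambda$ for all $\alpha<\lambda$. Put
$$\rk_i(z)=\min\{\alpha:z\in A^i_\alpha\},\qquad
X_{i,\xi}=\{z\in{}^\kappa2:h(\rk_i(z))=\xi\}\cup\{\bar0\}\quad(\xi<\theta).$$
Back in $V$, there are two kinds of coordinates of stage $i$.
\begin{enumerate}
\item[(1)] For $\xi<\theta$, let $\X_{(i,\xi)}$ be the set of all nice $P_i$-names forced to belong to $X_{i,\xi}$. Every member of $X_{i,\xi}$ has such a name, since an arbitrary name can be mixed with a name for $\bar0$.
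\item[(2)] Let $\langle\X_{(i,\xi)}:\theta\leq\xi<\lambda\rangle$ list all sets of fewer than $\mu$ nice $P_i$-names that are forced to be nowhere dense trees. This is possible because $\lambda^{<\mu}=\lambda$.
\end{enumerate}
This completes the recursion. Put $P=P_\mu$. By Lemma \ref{basic}, $P$ is $\kappa$-closed and $\kappa^+$-cc, so it preserves cofinalities.

\begin{proposition}\label{upper}
$P$ forces that $2^\kappa=\lambda$, $\add(\M_\kappa)=\non(\M_\kappa)=\mu$ and $\cov(\M_\kappa)\leq\theta$.
\end{proposition}

\begin{proof}
Counting nice names gives $2^\kappa=\lambda$. Since $\mu>\kappa$ is regular, any fewer than $\mu$ nice $P$-names are all $P_i$-names for a single $i$ with $0<i<\mu$.

Thus every $\kappa$-real belongs to some $X_{i,\xi}$, and hence to $M_{(i,\xi)}$. So ${}^\kappa2$ is covered by $\mu\cdot\theta=\theta$ members of $\M_\kappa$.

Any fewer than $\mu$ nowhere dense trees have names in a single set $\X_u$ of the second kind. By Lemma \ref{generic}, $\add(\M_\kappa)\geq\mu$.

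Finally, for each $i<\mu$ choose a coordinate $u_i$ of stage $i$ with $\X_{u_i}=\emptyset$. Any $\kappa$ nowhere dense trees lie in a single $V[G_i]$, over which $c_{u_i}$ is Cohen. So $\{c_{u_i}:i<\mu\}\notin\M_\kappa$, and $\add(\M_\kappa)\leq\non(\M_\kappa)\leq\mu$.
\end{proof}

\section{Reducts}

Our goal here is a criterion for finitely many of the $c_\alpha$ to be mutually Cohen over a small submodel.

Fix a sufficiently large regular cardinal $\chi$. Call $N\prec H(\chi)$ {\it suitable} if $\mu\subseteq N$, $|N|=\mu^\kappa$, ${}^\kappa N\subseteq N$, and $N$ contains $\kappa,\mu,\theta,\lambda$ and the sequences of forcing notions and names chosen in Section 2. Every member of $H(\chi)$ belongs to a suitable model. {\bf In this section $N$ is a fixed suitable model and $F$ is a finite subset of $\lambda\setminus N$.}

Members of $N$ of size at most $\mu$ are subsets of $N$. A condition $p$ lies in $N$ if and only if $\supp(p)\subseteq N$ and $a_p\subseteq N$. By elementarity, members of $P_j\cap N$ that are compatible in $P_j$ are compatible in $P_j\cap N$. A maximal antichain of $P_j\cap N$ therefore has size at most $\kappa$, so it belongs to $N$ and is maximal in $P_j$. Thus $P_j\cap N$ is a complete suborder of $P_j$. The nice $(P_j\cap N)$-names are exactly the nice $P_j$-names that belong to $N$.

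\begin{definition}
Put $B=(I\cap N)\cup(\{0\}\times F)$. For $0<j\leq\mu$, let
$$R_j=\{p\in P_j:\supp(p)\subseteq B\text{ and }a_p\subseteq N\},$$
with the order inherited from $P_j$.
\end{definition}

Clearly $R_j$ is closed under unions of decreasing sequences of length $<\kappa$.

\begin{lemma}\label{product}
The map $(r,f)\mapsto r^f=(w_r\cup f,a_r)$ is an isomorphism of
$$(P_j\cap N)\times Fn((\{0\}\times F)\times T,2,\kappa)$$
onto $R_j$. Members of $R_j$ that are compatible in $P_j$ are compatible in $R_j$.
\end{lemma}

\begin{proof}
The map is a bijection. There are no promises at stage $0$, so $r^f\leq r$. It follows that $q^{f'}\leq r^f$ whenever $q\leq r$ and $f'\supseteq f$.

Conversely, suppose $q^{f'}\leq r^f$. Then $f\subseteq f'$, $w_r\subseteq w_q$ and $a_r\subseteq a_q$. Assume that $(\dagger)$ fails for $q$ and $r$, as witnessed by $u$, $\dot x$ and $t$, with $u$ of stage $i$. By elementarity some $q_1\leq q\re i$ in $P_i\cap N$ forces $t\in\dot x$. Then $q_1^{f'}$ extends both $q_1$ and $q^{f'}\re i$, contrary to $q^{f'}\re i\Vdash t\notin\dot x$. Hence $q\leq r$.

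If $r^f$ and $q^{f'}$ are compatible in $P_j$, then $f\cup f'$ is a function, and $r$ and $q$ are compatible in $P_j$, hence in $P_j\cap N$. This gives the last assertion.
\end{proof}

\begin{definition}
A condition $p\in P_j$ is {\it aligned} with $r\in R_j$ if $w_p\re(B\times T)=w_r$ and $a_r\subseteq a_p$.

A {\it system} in $P_j$ is a pair $(r,\langle p_\sigma:\sigma\in J\rangle)$ such that $|J|<\kappa$, $r\in R_j$, and each $p_\sigma\in P_j$ is aligned with $r$. A system $(r',\langle p'_\sigma:\sigma\in J\rangle)$ {\it extends} it if $r'\leq r$ and $p'_\sigma\leq p_\sigma$ for all $\sigma$.
\end{definition}

If $p$ is aligned with $r$, then $p\leq r$, because $(\dagger)$ is vacuous. Alignment is preserved by restriction to $P_i$ and by unions of decreasing sequences. In particular, a decreasing sequence of systems of length $<\kappa$ has a lower bound, obtained by taking unions.

\begin{definition}
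For $0<j\leq\mu$, the set $F$ is {\it free at $j$} if for every system $(r,\langle p_\sigma:\sigma\in J\rangle)$ in $P_j$, some extension of $r$ in $R_j$ is a reduct of all the $p_\sigma$.

For $0<i<\mu$, the set $F$ is {\it safe at $i$} if $P_i$ forces that
$$X_{i,\xi}\cap V[G_i\cap N][\langle c_\alpha:\alpha\in F\rangle]\subseteq V[G_i\cap N]\quad\text{for all }\xi\in\theta\cap N.$$
\end{definition}

\begin{lemma}\label{free}
If $F$ is free at $j$, then $R_j$ is a complete suborder of $P_j$. Moreover, $P_j$ forces that the $c_\alpha$, $\alpha\in F$, are mutually Cohen over $V[G_j\cap N]$, and that
$$V[G_j\cap R_j]=V[G_j\cap N][\langle c_\alpha:\alpha\in F\rangle].$$
\end{lemma}

\begin{proof}
Each $p\in P_j$ is aligned with $(w_p\re(B\times T),\emptyset)$, so it has a reduct. Now apply Lemma \ref{product}.
\end{proof}

The next lemma deals with a single promise. Either $R_j$ can take the promise over, or two members of a system can be made to disagree about it.

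\begin{lemma}\label{step}
Let $0<i<j\leq\mu$, and suppose that $F$ is free and safe at $i$. Let $(r,\langle p_\sigma:\sigma\in J\rangle)$ be a system in $P_j$, let $\sigma_0\neq\sigma_1$ be in $J$, let $u\in N$ be a coordinate of stage $i$, and let $\dot x\in\X_u$. Then the system has an extension $(r',\langle p'_\sigma:\sigma\in J\rangle)$ for which one of the following holds.
\begin{enumerate}
\item[(A)] There is a promise $(u,\dot y)$ of $r'$ such that $p'_{\sigma_e}\re i\Vdash\dot x=\dot y$ for $e=0,1$.
\item[(B)] $\dot x$ is a name for a $\kappa$-real, and there are incomparable $s_0,s_1\in T$ such that $p'_{\sigma_e}\re i\Vdash s_e\in\dot x$ for $e=0,1$. Moreover, $(u,t)\in\dom(w_{r'})$ whenever $t\subseteq s_0$ or $t\subseteq s_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=(i,\xi)$. If $\xi\geq\theta$, then $|\X_u|<\mu$, so $\dot x\in N$. Adding the promise $(u,\dot x)$ to $r$ and to all the $p_\sigma$ gives (A). So assume $\xi<\theta$.

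Since $F$ is free at $i$, there is $\bar r\leq r\re i$ in $R_i$ that is a reduct of every $p_\sigma\re i$. Let $H$ be $R_i$-generic with $\bar r\in H$, and work in $V[H]$. All the $p_\sigma\re i$ belong to $P_i/H$. Below, $\Vdash$ always denotes the forcing relation of $P_i$ over $V$.

{\it Step 1: deciding between (A) and (B).} For $e=0,1$ let
$$Z_e=\{s\in T:q\Vdash s\in\dot x\text{ for some }q\in P_i/H\text{ with }q\leq p_{\sigma_e}\re i\}.$$
Then $Z_e\in V[H]$, and $\dot x^K\subseteq Z_e$ for every $P_i/H$-generic $K$ containing $p_{\sigma_e}\re i$. In particular, $Z_e$ has members of every length $<\kappa$.

If there are incomparable $s_0\in Z_0$ and $s_1\in Z_1$, choose $q^0_{\sigma_e}\leq p_{\sigma_e}\re i$ in $P_i/H$ forcing $s_e\in\dot x$. Call this the splitting case.

Otherwise $Z_0$ and $Z_1$ coincide and have exactly one member of each length. They form a $\kappa$-real $z\in V[H]$, and $\dot x^K=z$ for every $P_i/H$-generic $K$ containing $p_{\sigma_0}\re i$ or $p_{\sigma_1}\re i$. Fix one such $K$. In $V[K]$ we have $z\in X_{i,\xi}\cap V[K\cap R_i]$. By safety and Lemma \ref{free}, $z\in V[K\cap N]$, so $z=\dot z^K$ for a nice name $\dot z\in N$. By elementarity there is $\dot y\in\X_u\cap N$ that is forced to equal $\dot z$ whenever $\dot z\in X_{i,\xi}$. Thus $\dot y^K=z$. As $\dot y$ is a $(P_i\cap N)$-name, its value depends only on $H$, so it equals $z$ under every $P_i/H$-generic filter. We can therefore choose, for $e=0,1$, a condition $q^0_{\sigma_e}\leq p_{\sigma_e}\re i$ in $P_i/H$ forcing $\dot x=\dot y$.

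In either case put $q^0_\sigma=p_\sigma\re i$ for $\sigma\notin\{\sigma_0,\sigma_1\}$.

{\it Step 2: restoring alignment.} By recursion on $n<\omega$ choose a decreasing sequence of conditions $r^n\in H$ below $\bar r$, and conditions $q^{n+1}_\sigma\in P_i/H$, such that for all $\sigma\in J$,
$$\dom(w_{q^n_\sigma})\cap(B\times T)\subseteq\dom(w_{r^n}),\qquad q^{n+1}_\sigma\leq q^n_\sigma,\qquad q^{n+1}_\sigma\leq r^n.$$
To find $r^n$, note that the union over $\sigma$ of the sets on the left has size $<\kappa$. It lies in $V$ because $R_i$ is $\kappa$-closed. By Lemma \ref{basic}(ii), densely many members of $R_i$ have domains that include it. The conditions $q^{n+1}_\sigma$ exist because $q^n_\sigma\in P_i/H$ and $r^n\in H$.

The whole array of conditions belongs to $V$, again by closure. In $V$ put $r^*=\bigcup_nr^n$ and $q_\sigma=\bigcup_nq^n_\sigma$. Each $q_\sigma$ is aligned with $r^*$. By Lemma \ref{basic}(iii), $(r\cup r^*,\langle p_\sigma\cup q_\sigma:\sigma\in J\rangle)$ is a system extending the given one.

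In the splitting case, add to every condition of this system, with value $0$, each missing pair $(u,t)$ such that $t\subseteq s_0$ or $t\subseteq s_1$. This gives (B). In the other case, add the promise $(u,\dot y)$ to every condition. This gives (A). The conclusion concerns only objects of $V$ and the forcing relation of $V$, so it holds in $V$.
\end{proof}

Notice that (A) and (B) persist when the system is extended further.

\begin{theorem}\label{preserve}
Let $0<j\leq\mu$. If $F$ is free and safe at every $i$ with $0<i<j$, then $F$ is free at $j$.
\end{theorem}

\begin{proof}
Since $2^{<\kappa}=\kappa$ and $\kappa$ is not inaccessible, there is a least cardinal $\nu<\kappa$ with $2^\nu=\kappa$. It is infinite, and $2^{|\zeta|}<\kappa$ for every $\zeta<\nu$.

Let $(r,\langle p_\sigma:\sigma\in J\rangle)$ be a system in $P_j$. We construct a decreasing sequence $\langle r_\zeta:\zeta\leq\nu\rangle$ in $R_j$, and conditions $p_{\sigma,\eta}$ for $\sigma\in J$ and $\eta\in{}^{\leq\nu}2$. The condition $p_{\sigma,\eta}$ will be aligned with $r_{\dom(\eta)}$, and will extend $p_{\sigma,\eta'}$ whenever $\eta'\subseteq\eta$. Start with $r_0=r$ and $p_{\sigma,\emptyset}=p_\sigma$, and take unions at limit levels, including level $\nu$.

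Suppose that level $\zeta<\nu$ has been constructed. A {\it task of level} $\zeta$ is a quadruple $(\sigma,\eta,u,\dot x)$ such that $\sigma\in J$, $\eta\in{}^\zeta2$, $u\in N$, and $(u,\dot x)$ is a promise of $p_{\sigma,\eta}$. There are fewer than $\kappa$ of them. Form the system, indexed by $J\times{}^{\zeta+1}2$, that consists of $r_\zeta$ and of two copies of each $p_{\sigma,\eta}$, indexed by $(\sigma,\eta^\frown0)$ and $(\sigma,\eta^\frown1)$. Treat the tasks one after another, taking unions at limit steps. For the task $(\sigma,\eta,u,\dot x)$, apply Lemma \ref{step} to $u$, $\dot x$ and these two indices, and record an outcome, (A) or (B). If the outcome is (B), denote the string $s_e$ by $s(\sigma,\eta^\frown e,u,\dot x)$. The resulting system is level $\zeta+1$.

We claim that $r_\nu$ is a reduct of every $p_\sigma$. Fix $\sigma\in J$ and $r'\leq r_\nu$ in $R_j$. Let $L$ be the set of marks of $r'$ outside $\dom(w_{r_\nu})$.

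Consider a task $(\sigma,\eta,u,\dot x)$ and a string $t$ with $(u,t)\in L$. Say that they {\it block} $\tau\in{}^\nu2$ if $\eta\subseteq\tau$ and, for every $\zeta$ with $\dom(\eta)\leq\zeta<\nu$, the task $(\sigma,\tau\re\zeta,u,\dot x)$ had outcome (B) and
$$s(\sigma,\tau\re(\zeta+1),u,\dot x)\subseteq t.$$
They block at most one $\tau$. Indeed, if they blocked two, the first level at which these differ would give two incomparable initial segments of $t$. Altogether there are fewer than $\kappa$ tasks, and $|L|<\kappa$. Since $2^\nu=\kappa$, we can choose a $\tau\in{}^\nu2$ that is not blocked at all.

Put $p=p_{\sigma,\tau}$ and $q=p\cup r'$. As $p$ is aligned with $r_\nu$, $q$ is a condition, and it is aligned with $r'$. Hence $q\leq r'$. It remains to see that $q\leq p$. We show by induction on $k\leq j$ that $q\re k\leq p\re k$.

Let $(u,\dot x)\in a_p$, where $u$ has stage $i<k$, and let $(u,t)$ be a mark of $q$ outside $\dom(w_p)$. Then $(u,t)\in L$. Also $i>0$, as there are no promises at stage $0$, so $u\in N$. By the induction hypothesis, $q\re i$ extends both $p\re i$ and $r'\re i$. The promise $(u,\dot x)$ already belongs to $p_{\sigma,\eta}$ for some proper initial segment $\eta$ of $\tau$. Since $\tau$ is not blocked, there is $\zeta$ with $\dom(\eta)\leq\zeta<\nu$ for which one of two cases occurs.

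{\it Case 1: the task $(\sigma,\tau\re\zeta,u,\dot x)$ had outcome (A).} Then $p\re i\Vdash\dot x=\dot y$ for some promise $(u,\dot y)$ of $r_\nu$. As $r'\leq r_\nu$ and $(u,t)\in L$, we have $r'\re i\Vdash t\notin\dot y$. Hence $q\re i\Vdash t\notin\dot x$.

{\it Case 2: the task had outcome (B), and $s=s(\sigma,\tau\re(\zeta+1),u,\dot x)$ is not an initial segment of $t$.} Neither is $t$ an initial segment of $s$, since $(u,t)\notin\dom(w_{r_\nu})$. Now $p\re i$ forces that $\dot x$ is a $\kappa$-real extending $s$. Again $q\re i\Vdash t\notin\dot x$.

So $(\dagger)$ holds, and $q$ is a common extension of $r'$ and $p_\sigma$.
\end{proof}

\begin{remark}
The choice of $\nu$ is the only place where we use that $\kappa$ is not inaccessible.
\end{remark}

\section{The lower bound}

We now show that the classes $X_{i,\xi}$ make many finite sets safe, and deduce the Main Theorem. For a suitable model $N$ put
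$$S_N=\{\alpha\in\lambda\setminus N:h(\alpha)\notin N\}.$$

\begin{proposition}\label{club}
For every suitable $N$ there is a closed unbounded set $C_N\subseteq\lambda$ such that every finite subset of $S_N\cap C_N$ is free at $\mu$ with respect to $N$.
\end{proposition}

\begin{proof}
By recursion on $i$, for $0<i<\mu$, we find a closed unbounded $C_i\subseteq\lambda$ such that every finite subset of $S_N\cap C_i$ is free and safe at $i$. As $\mu<\lambda$, the intersection of the $C_i$ will then be as required, by Theorem \ref{preserve}.

Let $C$ be the intersection of the sets already chosen (with $C=\lambda$ if $i=1$), and put $S=S_N\cap C$. By Theorem \ref{preserve}, every finite subset of $S$ is free at $i$. Work in $V[G_i]$, and for finite $F\subseteq S$ write
$$W_F=V[G_i\cap N][\langle c_\alpha:\alpha\in F\rangle].$$
We make two observations.

First, $W_\emptyset$ has fewer than $\lambda$ many $\kappa$-reals, since each has a name in $N$.

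Second, if $z$ is a $\kappa$-real outside $W_F$, there is at most one $\alpha\in S$ with $z\in W_{F\cup\{\alpha\}}$. For if $\alpha\neq\alpha'$ are in $S\setminus F$, then $c_\alpha$ and $c_{\alpha'}$ are mutually Cohen over $W_F$ by Lemma \ref{free}. So a $\kappa$-real in both $W_F[c_\alpha]$ and $W_F[c_{\alpha'}]$ lies in $W_F$.

For each $\beta<\lambda$ there are fewer than $\lambda$ pairs $(F,z)$ with $F$ a finite subset of $\beta$ and $z\in A^i_\beta$. Since $\lambda$ is regular, there is therefore a closed unbounded set $D$ of limit ordinals $\delta<\lambda$ with the following properties.
\begin{enumerate}
\item[(a)] Every $\kappa$-real in $W_\emptyset$ belongs to $A^i_\delta$.
\item[(b)] If $F\subseteq S\cap\delta$ is finite, $\alpha\in S$, and $z$ is a $\kappa$-real in $W_{F\cup\{\alpha\}}\setminus W_F$ with $\rk_i(z)<\delta$, then $\alpha<\delta$.
\end{enumerate}
As $P_i$ is $\kappa^+$-cc, there is in $V$ a closed unbounded $C_i\subseteq C$ that is forced to be included in $D$.

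Let $F\subseteq S_N\cap C_i$ be finite. We must check that $F$ is safe at $i$. Suppose that $z$ is a $\kappa$-real in $W_F\setminus W_\emptyset$, and let $\delta$ be the least member of $F$ such that $z\in W_{F\cap(\delta+1)}$. Then $z\notin W_{F\cap\delta}$, so (b) gives $\rk_i(z)\geq\delta$.

On the other hand, by finitely many applications of Lemma \ref{star}, $z$ is obtained by the operation $*$ from a $\kappa$-real of $W_\emptyset$ and the $c_\alpha$ with $\alpha\in F\cap(\delta+1)$. By (a), $z\in A^i_\delta$. Therefore $\rk_i(z)=\delta$. Since $h(\delta)\notin N$ and $z\neq\bar0$, we conclude that $z\notin X_{i,\xi}$ for every $\xi\in\theta\cap N$.
\end{proof}

\begin{theorem}\label{lower}
$P$ forces that $\cov(\M_\kappa)\geq\theta$.
\end{theorem}

\begin{proof}
As $\kappa<\theta$, it is enough to show that fewer than $\theta$ nowhere dense sets cannot cover ${}^\kappa2$. Let $\gamma<\theta$, and for $\beta<\gamma$ let $\dot x_\beta$ be a nice $P$-name for a nowhere dense tree. Choose a suitable model $N_\beta$ containing $\dot x_\beta$, and put $U=\bigcup_{\beta<\gamma}N_\beta$. Then $|U|\leq|\gamma|\cdot\mu^\kappa<\theta$, so there is $\xi\in\theta\setminus U$. Since $h^{-1}(\{\xi\})$ is stationary in $\lambda$, we can pick
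$$\alpha\in\bigcap_{\beta<\gamma}C_{N_\beta}\setminus U\quad\text{with}\quad h(\alpha)=\xi.$$
For each $\beta<\gamma$ we have $\alpha\in S_{N_\beta}\cap C_{N_\beta}$. By Proposition \ref{club} and Lemma \ref{free}, $P$ forces that $c_\alpha$ is Cohen over $V[G\cap N_\beta]$. This model contains $\dot x_\beta^G$. Hence $c_\alpha$ avoids all the sets $[\dot x^G_\beta]$.
\end{proof}

The Main Theorem follows from Lemma \ref{basic}, Proposition \ref{upper} and Theorem \ref{lower}.

\section{Possible values}

By Proposition \ref{known}(ii), the value of $\cov(\M_\kappa)$ is in question only when $2^{<\kappa}=\kappa$. In that case we now have a complete answer.

\begin{theorem}\label{values}
Assume that $2^{<\kappa}=\kappa$ and that GCH holds at all cardinals $\geq\kappa$. For a cardinal $\theta>\kappa$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some $\kappa$-closed, $\kappa^+$-cc forcing notion forces $\cov(\M_\kappa)=\theta$.
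\item[(ii)] Either $\cf(\theta)>\kappa$, or $\kappa$ is not inaccessible.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\to$ (ii): The forcing preserves cofinalities, and it preserves the inaccessibility of $\kappa$. Apply Proposition \ref{known}(i) and (iii) in the extension.

(ii) $\to$ (i): If $\cf(\theta)>\kappa$, then $Fn(\theta,2,\kappa)$ forces $2^\kappa=\theta$. It also forces $\cov(\M_\kappa)\geq\theta$, by [MS, Propositions 3.1(ii) and 3.2(i)]. If $\cf(\theta)\leq\kappa$, then $\theta>\kappa^+$, and the Main Theorem applies with $\mu=\kappa^+$ and $\lambda=\theta^+$.
\end{proof}

\begin{corollary}\label{omegaone}
Assume GCH, and let $2\leq n<\omega$. There is a cofinality-preserving generic extension with no new reals in which
$$\add(\M_{\omega_1})=\non(\M_{\omega_1})=\aleph_n,\qquad
\cov(\M_{\omega_1})=\aleph_\omega,\qquad
\mathfrak U_{\omega_1}=\mathfrak d_{\omega_1}=2^{\aleph_1}=\aleph_{\omega+1}.$$
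\end{corollary}

\begin{proof}
Apply the Main Theorem with $\kappa=\omega_1$, $\mu=\aleph_n$, $\theta=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$. The values of $\mathfrak U_{\omega_1}$ and $\mathfrak d_{\omega_1}$ follow from Proposition \ref{known}(i).
\end{proof}

\begin{remark}
Whenever $\cf(\cov(\M_\kappa))\leq\kappa$, Proposition \ref{known}(i) gives $\cov(\M_\kappa)<\mathfrak U_\kappa\leq\mathfrak d_\kappa$. Our models therefore also satisfy the inequalities asked about in [MS, Section 4] and [BBFM, Question 24]. For a supercompact $\kappa$, where the cofinality cannot be small, Shelah [S2] obtained $\cov(\M_\kappa)<\mathfrak d_\kappa$ by a different method. See [V] for a survey.
\end{remark}

\section{The Nov\'ak number}

The {\it Nov\'ak number} $\mathfrak n$ is the least number of nowhere dense sets that cover $\omega^*=\beta\omega\setminus\omega$. We transfer our result to $\omega^*$ by means of the base tree of [BPS], whose construction we recall in the case we need. Here $\mathfrak t$ is the tower number and $\mathfrak c=2^{\aleph_0}$. It is standard that $\mathfrak t$ is regular and that $2^{<\mathfrak t}=\mathfrak c$ (see [Bl, Section 6]).

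\begin{proposition}\label{novak}
If $\mathfrak t=\mathfrak c=\kappa$, then $\mathfrak n=\cov(\M_\kappa)$.
\end{proposition}

\begin{proof}
Let $T_\zeta={}^{\omega\cdot(\zeta+1)}2$ for $\zeta<\kappa$, and $T'=\bigcup_{\zeta<\kappa}T_\zeta$. List the infinite subsets of $\omega$ as $\langle b_\zeta:\zeta<\kappa\rangle$. We choose infinite sets $d_t\subseteq\omega$ for $t\in T_\zeta$, by recursion on $\zeta$.

For $s\in{}^{\omega\cdot\zeta}2$, let $E_s$ consist of the infinite $d\subseteq\omega$ that are almost included in $d_t$ for all $t\in T'$ with $t\subseteq s$, and are either included in or disjoint from $b_\zeta$. Since $\zeta<\mathfrak t$, the family $E_s$ is nonempty, and it is closed under infinite subsets. Let $\langle d_t:s\subseteq t\in T_\zeta\rangle$ list without repetition a maximal almost disjoint subfamily of $E_s$ of size $\mathfrak c$.

Any infinite $b\subseteq\omega$ meets some $d_t$ with $t\in T_\zeta$ in an infinite set. To see this, shrink $b$ level by level, using maximality at each level and $\zeta<\mathfrak t$ at limit steps. Taking $b=b_\zeta$, we get $d_t\subseteq b_\zeta$.

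It follows that each of the spaces $\omega^*$ and ${}^\kappa2$ has a $\pi$-base $\langle O_t:t\in T'\rangle$ with these properties:
\begin{enumerate}
\item[(a)] $O_t\subseteq O_s$ if $s\subseteq t$, and $O_s\cap O_t=\emptyset$ if $s$ and $t$ are incomparable;
\item[(b)] $\bigcap_{t\in Y}O_t\neq\emptyset$ for every nonempty chain $Y\subseteq T'$.
\end{enumerate}
For $\omega^*$ take the clopen sets determined by the $d_t$, and use compactness. For ${}^\kappa2$ take the basic open sets.

In any such space, $\bigcup_{t\in D}O_t$ is dense and open for every dense $D\subseteq T'$, and each dense open set includes a set of this form. By (a) and (b), a family of these sets has a common point if and only if some chain meets all the corresponding sets $D$. So the least number of nowhere dense sets covering the space is the same for $\omega^*$ as for ${}^\kappa2$. For ${}^\kappa2$ it equals $\cov(\M_\kappa)$, since $\cov(\M_\kappa)>\kappa$.
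\end{proof}

\begin{corollary}
Assume that $\mathfrak t=\mathfrak c$ and that GCH holds at all cardinals $\geq\mathfrak c$. For every cardinal $\theta>\mathfrak c$ there is a cofinality-preserving generic extension with no new reals in which $\mathfrak n=\theta$. In particular, CH is consistent with $\mathfrak n=\aleph_\omega$.
\end{corollary}

\begin{proof}
The cardinal $\kappa=\mathfrak c$ is regular, satisfies $2^{<\kappa}=\kappa$, and is not inaccessible. A $\kappa$-closed forcing notion preserves $\mathfrak t=\mathfrak c=\kappa$. Apply Theorem \ref{values} and Proposition \ref{novak}.
\end{proof}

\end{document}
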